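\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\Exp}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zd}{\Z^d}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bc}{\beta_{\rm c}}
\newcommand{\hc}{h_{\rm c}}
\newcommand{\vep}{\varepsilon}
\newcommand{\vno}{\varnothing}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\ }

\title{The critical exponent of the Kert\'esz line\\
for the Ising model above four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
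\maketitle

\begin{abstract}
The Kert\'esz line $\hc(\beta)$ of the Ising model on $\Zd$ is the external
field above which the Fortuin--Kasteleyn clusters percolate through lattice
bonds. We determine the exponent with which it vanishes as
$t=\bc-\beta\downarrow0$, for the nearest-neighbor model in all dimensions
$d>4$. Using random currents, we prove that $\hc$ is of order $t^{7/4}$ for
$d=5$, of order $t^2$ for $d>6$, and within a logarithmic factor of $t^2$ for
$d=6$. Thus the line does not follow the thermodynamic scaling $t^{3/2}$ in
any of these dimensions, and its exponent is mean-field only from dimension
six on.
\end{abstract}

\section{Introduction}
In the absence of an external field, the Ising ferromagnet is magnetized
exactly when its Fortuin--Kasteleyn (FK) clusters, also known as
Coniglio--Klein droplets \cite{ck80}, percolate. A positive field $h$ removes
the thermodynamic singularity, but Kert\'esz \cite{k89} observed in 1989 that
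the percolation transition persists. It takes place on a curve
$h=\hc(\beta)$ that leaves the critical point $(\bc,0)$ towards higher
temperatures. Ruiz and Wouts \cite{rw08} found the asymptotics of this curve
at large fields. Hansen and Klausen \cite{hk23} proved that it is continuous
and strictly monotone, which settled a conjecture of Camia, Jiang and Newman
\cite{cjn18}. Near the critical point, the natural prediction is
$\hc\approx(\bc-\beta)^\Delta$, where $\Delta$ is the gap exponent in the
equation of state. Fortunato and Satz \cite{fs01} confirmed this numerically
for the planar Ising model and the three-dimensional $O(2)$ model, and
suggested that it is a general feature.

Here we identify the exponent of the Kert\'esz line in every dimension $d>4$.
It equals $7/4$ for $d=5$ and $2$ for $d\ge6$, whereas $\Delta=3/2$. Both
halves of the proof measure how much the removal of a cluster lowers the spin
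correlations around it. For the lower bound on $\hc$, we remove the infinite
clusters and use a correlation inequality to compare the loss of
magnetization with the loss of block-spin fluctuations. For the upper bound,
we show that a finite cluster that is large in one correlation volume leaves a
deficit of magnetization along a whole circuit, and we rule this out by a
Peierls estimate.

We begin with the definitions.

\subsection{The model}
Let $d\ge2$. We write $o$ for the origin, $e_1,\dots,e_d$ for the unit
vectors, $|\cdot|$ for the supremum norm, and $\Lambda_k=\{x\in\Zd:|x|\le k\}$.
A lattice bond is a nearest-neighbor pair $b=\{u,v\}$, and
$\sigma_b=\sigma_u\sigma_v$. Given couplings $J_b\ge0$ and a field $h\ge0$, the
Ising model on a finite set $\Lambda\subset\Zd$ gives
$\sigma\in\{\pm1\}^\Lambda$ a probability proportional to
\begin{align}
\exp\bigg(\sum_{b\subset\Lambda}J_b\sigma_b+h\sum_{x\in\Lambda}\sigma_x\bigg).
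\end{align}
Its limit as $\Lambda\uparrow\Zd$ exists by Griffiths' inequalities and is
denoted by $\Exp{\cdot}_{J,h}$, or by $\Exp{\cdot}_{\beta,h}$ if
$J\equiv\beta$. Covariances are written $\Exp{\cdot\,;\cdot}$. Throughout the
paper, $0<\beta<\bc$ and $t=\bc-\beta$. We set
\begin{align}
G(x,y)=\Exp{\sigma_x\sigma_y}_{\beta,0},&&
\chi=\sum_{x\in\Zd}G(o,x),&&
m=\Exp{\sigma_o}_{\beta,h}.
\end{align}
The susceptibility $\chi$ is finite \cite{abf87}. As the correlation length we
use the sharp length $L=L(\beta)<\infty$ \cite{dp25,dt16}. This is the least
integer $k\ge1$ for which some set $S\ni o$ of diameter at most $2k$ satisfies
\begin{align}\label{eq:sharp}
\beta\sum_{\{y,z\}:\,y\in S,\,z\notin S}\Exp{\sigma_o\sigma_y}_S<\frac12,
\end{align}
where the sum is over lattice bonds and $\Exp{\cdot}_S$ is the model on $S$
with $J\equiv\beta$ and $h=0$.

To define the FK measure, add a ghost site $g$ and ghost bonds $\{x,g\}$ with
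coupling $J_{\{x,g\}}=h$. A configuration $\omega$ of open ($\omega_b=1$) and
closed ($\omega_b=0$) bonds on $\Lambda\cup\{g\}$ has probability proportional
to
\begin{align}
2^{\#\{\text{connected components of }\omega\}}
\prod_b\big(e^{2J_b}-1\big)^{\omega_b}.
\end{align}
For $J\equiv\beta$ on lattice bonds, let $\phi=\phi_{\beta,h}$ be the limit as
$\Lambda\uparrow\Zd$, and let $\mE$ be its expectation. It is
translation-invariant, satisfies the FKG inequality, and increases with $h$
\cite{g06}. The wired boundary condition gives the same limit, since the Gibbs
state is unique. The \emph{lattice cluster} $\mathcal{C}(x)$ is the set of
sites joined to $x$ by open lattice bonds, without using $g$. The Kert\'esz
line is
\begin{align}
\hc(\beta)=\inf\{h\ge0:\theta(\beta,h)>0\},&&
\theta(\beta,h)=\phi_{\beta,h}\big(|\mathcal{C}(o)|=\infty\big).
\end{align}

The letters $c,C$ denote positive finite constants that depend only on $d$ and
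may change from line to line, and $f\asymp f'$ means $cf'\le f\le Cf'$. For
$d>4$ and small $t$, we use the following known facts:
\begin{gather}
\chi\asymp t^{-1},\qquad L\asymp t^{-1/2},\label{eq:exponents}\\
G(o,x)\le C(|x|\vee1)^{2-d}\quad[x\in\Zd],\qquad
G(o,x)\ge c(|x|\vee1)^{2-d}\quad[|x|\le L].\label{eq:twopt}
\end{gather}
The estimate on $\chi$ is due to Aizenman \cite{a82}, and the upper bound on
$G$ is the $x$-space form of the infrared bound \cite{fss76}. The other two
statements are due to Duminil-Copin and Panis
\cite[Theorem~1.4 and Remark~1.7]{dp25}.

\subsection{The main result}
We define the exponent of the Kert\'esz line by
\begin{align}\label{eq:zeta}
\zeta=\lim_{t\downarrow0}\frac{\log\hc(\bc-t)}{\log t},
\end{align}
provided that the limit exists.

\begin{thm}\label{thm:main}
For the nearest-neighbor Ising model on $\Zd$, $d>4$, and all sufficiently
small $t=\bc-\beta>0$,
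\begin{align}
\begin{array}{rcll}
ct^{7/4}\le&\hc(\beta)&\le Ct^{7/4}&\qquad[d=5],\\[2pt]
ct^2\le&\hc(\beta)&\le Ct^2\log(1/t)&\qquad[d=6],\\[2pt]
ct^2\le&\hc(\beta)&\le Ct^2&\qquad[d>6].
\end{array}
\end{align}
In particular, the limit \eqref{eq:zeta} exists and
$\zeta=\frac{d+2}4\wedge2$.
\end{thm}

For $d>4$, the spontaneous magnetization has exponent $1/2$ and $\delta=3$
\cite{af86}, and the gap exponent is their product $\Delta=3/2$. The
prediction $\zeta=\Delta$ therefore fails in all these dimensions.

The lower bounds follow from \eqref{eq:exponents} and an inequality that holds
in every dimension.

\begin{thm}\label{thm:lower}
For all $d\ge2$ and $0<\beta<\bc$,
\begin{align}
\hc(\beta)\ge c\,\max\Big\{\chi^{-2},\,\big(\chi L^d\big)^{-1/2}\Big\}.
\end{align}
\end{thm}

To our knowledge, the best previous bounds near $\bc$ are those of Hansen and
Klausen \cite{hk23}. Their upper bound comes from a comparison with the
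zero-field random-cluster model at a smaller cluster weight, and it vanishes
no faster than $t^{1/2}$. Their lower bound is of the order of the inverse
volume of a box whose side is a finite-size correlation length. For $d>4$,
this corresponds to $t^{d/2}$.

The special role of dimension six agrees with what is known at $h=0$. Chayes,
Coniglio, Machta and Shtengel \cite{ccms99} conjectured that the FK-Ising
model has upper-critical dimension six, and van Engelenburg, Garban, Panis and
Severo \cite{egps25} proved this for the critical 1-arm exponent. Our proof
does not use 1-arm estimates.

\subsection{Derivation of the mean-field exponent on the complete graph}
The value $\zeta=2$ can be seen in the Curie--Weiss model, where every pair
among $N$ spins has coupling $\beta/N$ and $\bc=1$; see \cite{bgrw08} for the
mean-field Kert\'esz line of Potts models. As $N\uparrow\infty$, the
magnetization solves $m=\tanh(\beta m+h)$. Given the spins, the open bonds
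between plus spins form an Erd\H{o}s--R\'enyi graph with about $N(1+m)/2$
vertices and bond probability $1-e^{-2\beta/N}$. A giant component appears
when the mean degree $\beta(1+m)$ exceeds 1, that is, when $m>t/\beta$. Hence
\begin{align}
\hc=\operatorname{artanh}(t/\beta)-t=t^2+O(t^3).
\end{align}
At this field the response is still linear, $m\sim h\chi$, and the threshold
reads $m\chi\approx1$.

Heuristically, percolation on $\Zd$ requires one more condition: in a
correlation volume, the mean $mL^d$ of the total spin should exceed its
fluctuation $(\chi L^d)^{1/2}$. With $m\approx h\chi$, the two conditions
become $h\gtrsim t^2$ and $h\gtrsim t^{(d+2)/4}$, and they exchange dominance
at $d=6$. Theorem~\ref{thm:lower} says that both are necessary.
Theorem~\ref{thm:main} says that together they are sufficient for $d>4$, up to
a logarithm when $d=6$.

\subsection{Further discussion}
\begin{enumerate}
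\item
\emph{Dimension six.}
The logarithm in Theorem~\ref{thm:main} is the triangle diagram cut off at
distance $L$. We do not determine the true logarithmic correction. A gap of
the same size appears in the 1-arm bounds of \cite{egps25}.
\item
\emph{Dimensions three and four.}
If $\chi\approx t^{-\gamma}$ and $L\approx t^{-\nu}$, then
Theorem~\ref{thm:lower} gives a lower bound with exponent $(\gamma+d\nu)/2$,
which equals $\Delta$ under hyperscaling. For $d=4$, where $\gamma=1$ and
$\nu=1/2$ are known \cite{ag83,dp25}, it gives $\hc\ge t^{3/2+o(1)}$. We expect
these bounds to be sharp, but our proof of the upper bound needs a finite
bubble diagram and does not apply to $d\le4$.
\item
\emph{Related methods.}
Source switching and conditioning on clusters go back to \cite{a82,ghs70}, and
lower bounds on spin-energy correlations to \cite{a82,ag83}. Handa,
Heydenreich and Sakai \cite{hhs16} used these tools in a second-moment lower
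bound on the influence of plus spins on a sphere.
Proposition~\ref{prp:screen} is a second-order estimate of a similar kind for
the influence of a deleted set. Deducing percolation from the conditional
magnetization outside a finite cluster is an idea used by Bricmont, Lebowitz
and Maes \cite{blm87}. The comparison of a monotone function with a linear one
in \eqref{eq:assoc} is a variant of a device of Newman \cite{n80}.
\end{enumerate}

The proofs are arranged as follows. Section~\ref{ss:RC} collects the
random-current identities. Section~\ref{ss:corr} contains the correlation
inequality from which Theorem~\ref{thm:lower} is deduced in
Section~\ref{ss:lower}. Sections~\ref{ss:screen} and \ref{ss:ghost} prepare
the upper bounds, and Section~\ref{ss:main} completes the proof of
Theorem~\ref{thm:main}.

\section{Proof of the results}
We call $J$ \emph{admissible} if $0\le J_b\le\beta$ on all lattice bonds, and
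we write $G_J$ for its zero-field two-point function, in the volume under
consideration. The Griffiths and GHS inequalities \cite{ghs70} give
\begin{align}\label{eq:GHS}
0\le\Exp{\sigma_x;\sigma_y}_{J,h}\le G_J(x,y)\le G(x,y),&&
\Exp{\sigma_x}_{J,h}\le h\sum_yG_J(x,y),
\end{align}
and the first chain also holds for inhomogeneous nonnegative fields.

For $h>0$, let $\Gamma\subset\Zd$ be the set of sites connected to $g$ in
$\omega$. It almost surely contains every infinite lattice cluster. In the
Edwards--Sokal coupling \cite{g06}, the sites of $\Gamma$ receive spin $+1$ and
the other clusters receive independent fair signs; the resulting spins have
law $\Exp{\cdot}_{\beta,h}$. In particular, $\phi(x\in\Gamma)=m$. We also use
the following Markov property. If we condition on the lattice bonds that meet
a set $A$, and all those leaving $A$ are closed, then outside $A$ we see the
model on the complement of $A$ with field $h$ and free boundary condition. We
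need this only when $A$ or its complement is finite.

\subsection{The random-current representation}\label{ss:RC}
Fix a finite $\Lambda$, an admissible $J$ and $h\ge0$. We give $g$ a spin of
its own, so that the model becomes a zero-field ferromagnet $\Exp{\cdot}$ on
$\Lambda\cup\{g\}$, and the magnetization at $x$ is $\Exp{\sigma_x\sigma_g}$.
A superscript $A\subset\Lambda\cup\{g\}$, as in $\Exp{\cdot}^A$ or $G_J^A$,
means that the couplings of all bonds meeting $A$ are set to zero.

A current $\bn=(n_b)$ assigns a nonnegative integer to each bond. Its weight
is $w(\bn)=\prod_bJ_b^{n_b}/n_b!$, and $\partial\bn$ is the set of sites $x$
with $\sum_{b\ni x}n_b$ odd. Let $Z=\sum_{\partial\bn=\vno}w(\bn)$. For a list
$X=x_1\cdots x_k$ of sites, let $\sigma_X=\prod_i\sigma_{x_i}$ and define the
measure
\begin{align}
\bP^X[\,\cdot\,]=\frac1{Z^2}
\sum_{\substack{\partial\bn_1=\{x_1\}\triangle\cdots\triangle\{x_k\}\\
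\partial\bn_2=\vno}}w(\bn_1)\,w(\bn_2)\,\ind{\bn_1+\bn_2\in\,\cdot\,},
\end{align}
whose total mass is $\Exp{\sigma_X}$. Under $\bP^X$, connections and clusters
refer to bonds on which $\bn_1+\bn_2$ is positive, ghost bonds included. Each
cluster contains an even number of entries of $X$. The source-switching lemma
\cite{a82,ghs70} gives
\begin{align}\label{eq:switch}
\bP^X[u\leftrightarrow v]=\Exp{\sigma_X\sigma_u\sigma_v}\Exp{\sigma_u\sigma_v},
&&\text{hence}&&
\Exp{\sigma_X;\sigma_u\sigma_v}=\bP^{Xuv}[u\nleftrightarrow v].
\end{align}

Let $\pi_{u,x}(D)=\bP^{ux}[\text{the cluster of $u$ is }D]$. By
\eqref{eq:switch},
\begin{align}\label{eq:onept}
\sum_D\pi_{u,x}(D)=\Exp{\sigma_x\sigma_u},&&
\sum_{D\ni a}\pi_{u,x}(D)=\Exp{\sigma_x\sigma_a}\Exp{\sigma_a\sigma_u}.
\end{align}
When the cluster of $u$ is $D$, the sums over the currents inside and outside
$D$ factorize. Thus, if $x\in D$ and the list $Y$ avoids $D$,
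\begin{align}\label{eq:cond}
\bP^{uxY}[\text{the cluster of $u$ is }D]=\pi_{u,x}(D)\,\Exp{\sigma_Y}^D.
\end{align}
For the same reason, $\pi_{u,x}(D)$ equals $(Z^D/Z)^2$ times a function of the
couplings inside $D$. By Griffiths' inequalities, $Z/Z^D$ is nondecreasing in
every coupling. Therefore
\begin{align}\label{eq:mono}
\text{lowering couplings on bonds $b\not\subset D$ does not decrease }
\pi_{u,x}(D).
\end{align}

For $u\ne v$, define
$T_{u,v}(x,y)=\bP^{uvxy}[x\leftrightarrow u,\ y\leftrightarrow v,\
u\nleftrightarrow v]$. Then \eqref{eq:switch} and \eqref{eq:cond} yield
\begin{gather}
\Exp{\sigma_x\sigma_y;\sigma_u\sigma_v}=T_{u,v}(x,y)+T_{v,u}(x,y),
 \label{eq:T1}\\
T_{u,v}(x,y)=\sum_{D\not\ni v}\pi_{u,x}(D)\,\Exp{\sigma_v\sigma_y}^D
 =\sum_{D\not\ni u}\pi_{v,y}(D)\,\Exp{\sigma_u\sigma_x}^D.\label{eq:T2}
\end{gather}

The first two estimates below are classical (cf.\ \cite{a82}). We include
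their short proofs.

\begin{lmm}\label{lmm:basic}
Let $v,y\in\Lambda$.
\begin{enumerate}[(a)]
\item
For $A\subset\Lambda$,
\begin{align}\label{eq:delete}
\ind{v,y\notin A}\,G_J^A(v,y)\ge G_J(v,y)-\sum_{a\in A}G(v,a)\,G(a,y).
\end{align}
\item
If $h=0$ or $u=g$, then
\begin{align}\label{eq:Tlower}
T_{u,v}(x,y)\ge\Exp{\sigma_x\sigma_u}\,G_J(v,y)-\sum_{a\in\Lambda}
 \Exp{\sigma_x\sigma_a}\Exp{\sigma_a\sigma_u}\,G(v,a)\,G(a,y).
\end{align}
\item
We have
\begin{align}\label{eq:local}
\sum_xG_J(v,x)\le2\sum_{x:\,|x-v|\le2L}G_J(v,x).
\end{align}
\end{enumerate}
\end{lmm}

\begin{proof}
(a) The right-hand side is nonpositive if $v$ or $y$ lies in $A$. Otherwise,
take $h=0$ and write $G_J(v,y)=\sum_D\pi_{v,y}(D)$. By \eqref{eq:mono}, the
sets $D$ that avoid $A$ contribute at most $G_J^A(v,y)$. By \eqref{eq:onept},
those containing a given $a$ contribute at most $G(v,a)G(a,y)$.

(b) In both cases there is no field outside the cluster $D$ of $u$. Apply (a)
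with $A=D\setminus\{g\}$ in the first sum of \eqref{eq:T2}, and use
\eqref{eq:onept}.

(c) Take $S\subset\Lambda_{2L}$ satisfying \eqref{eq:sharp}. If $|x-v|>2L$,
then $v\notin x+S$, and the Simon--Lieb inequality \cite{l80,s80} (see also
\cite{dt16}) gives
\[
G_J(v,x)\le\beta\sum_{\{y,z\}:\,y\in S,\,z\notin S}
 \Exp{\sigma_o\sigma_y}_S\,G_J(v,x+z).
\]
Summing over these $x$ shows that they carry at most half of
$\sum_xG_J(v,x)$.
\end{proof}

\subsection{A correlation inequality}\label{ss:corr}
Fix $h>0$, and define the block spins and their second moment by
\begin{align}
M_z=\sum_{x\in z+\Lambda_{4L}}\sigma_x,&&
V=\Exp{M_o^2}_{\beta,h}^{1/2}.
\end{align}
Let $\psi$ be the even convex function with $\psi(0)=0$ and
$\psi''(s)=\big(2-\frac{s^2}{2V^2}\big)_+$. It behaves like $s^2$ near zero,
while $|\psi'|\le3V$ everywhere. The next proposition says that a bond cannot
affect the magnetization without also affecting $\psi$ of the block spins.

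\begin{prp}\label{prp:corr}
For every admissible $J$ and every lattice bond $b$,
\begin{align}\label{eq:corr}
\sum_{z\in\Zd}\Exp{\psi(M_z);\sigma_b}_{J,h}\ge
 \frac{|\Lambda_{4L}|}{8\cdot4^d\,h}\sum_{x\in\Zd}\Exp{\sigma_x;\sigma_b}_{J,h}.
\end{align}
\end{prp}

\begin{proof}
Let $b=\{u,v\}$. Until the last step, we work in a finite volume that contains
$b$ and the blocks under consideration.

\step{Step 1: Convex functions.}
Let $f$ be even and convex. Given the FK configuration, $f(M_z)$ is
distributed as $f(\sum_i\vep_ik_i)$, where the $k_i$ count the sites of the
block in the different clusters and the $\vep_i$ are independent fair signs.
(The cluster of $g$ may be given a random sign because $f$ is even.) Merging
two clusters replaces $\vep_1k_1+\vep_2k_2$ by $\vep_1(k_1+k_2)$, which is
larger in the convex order. So the conditional mean of $f(M_z)$ is increasing
in $\omega$. Since the FK measure increases with $J_b$, we get
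$\Exp{f(M_z);\sigma_b}\ge0$. We apply this to $\psi$ and to the convex function
$\psi(s)-s^2+s^4/(24V^2)$. It follows that every term on the left of
\eqref{eq:corr} is nonnegative, and that
\begin{align}\label{eq:convex}
\Exp{\psi(M_z);\sigma_b}\ge\Exp{M_z^2;\sigma_b}
 -\frac{\Exp{M_z^4;\sigma_b}}{24V^2}.
\end{align}

\step{Step 2: The fourth moment.}
Let $X=x_1x_2x_3x_4$ be a list of sites in the block. Under $\bP^{Xuv}$, on
the event $u\nleftrightarrow v$, the clusters of $u$ and $v$ each contain an
odd number of the $x_i$. Hence one of them contains exactly one. By
\eqref{eq:cond}, the case in which the cluster of $u$ contains only $x_1$ has
mass at most
\[
\sum_{D\not\ni v}\pi_{u,x_1}(D)\,
 \Exp{\sigma_v\sigma_{x_2}\sigma_{x_3}\sigma_{x_4}}^D
\le\sum_{j=2}^4T_{u,v}(x_1,x_j)\,\Exp{\sigma_{x_k}\sigma_{x_l}}_{\beta,h},
\]
where $\{j,k,l\}=\{2,3,4\}$. Here we used the Lebowitz inequality \cite{l74},
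which bounds a zero-field four-point function by the sum over its three
pairings, followed by Griffiths' inequality. There are eight such cases.
Summing over $X$ and using \eqref{eq:switch} and \eqref{eq:T1}, we obtain
\[
\Exp{M_z^4;\sigma_b}\le24V^2\sum_{x,y\in z+\Lambda_{4L}}T_{u,v}(x,y)
 =12V^2\Exp{M_z^2;\sigma_b}.
\]
Together with \eqref{eq:convex}, this gives
\begin{align}\label{eq:half}
\Exp{\psi(M_z);\sigma_b}\ge\tfrac12\Exp{M_z^2;\sigma_b}.
\end{align}

\step{Step 3: Localizing the sources.}
By \eqref{eq:T1},
$\Exp{\sigma_x\sigma_g;\sigma_b}=T_{u,v}(x,g)+T_{v,u}(x,g)$. The two forms of
\eqref{eq:T2} read
\begin{align}\label{eq:twoforms}
T_{u,v}(x,g)=\sum_{D\not\ni u}\pi_{v,g}(D)\,G_J^D(u,x)
 =\sum_{D\not\ni v,g}\pi_{u,x}(D)\,\Exp{\sigma_v\sigma_g}^D.
\end{align}
The first form and \eqref{eq:local} show that the sites with $|x-u|\le2L$
carry at least half of $\sum_xT_{u,v}(x,g)$. In the second form,
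\eqref{eq:GHS}, \eqref{eq:local} and Griffiths' inequality give
\[
\Exp{\sigma_v\sigma_g}^D\le h\sum_yG_J^D(v,y)
 \le2h\sum_{y:\,|y-v|\le2L}\Exp{\sigma_v\sigma_y}^D,
\]
so that $T_{u,v}(x,g)\le2h\sum_{|y-v|\le2L}T_{u,v}(x,y)$. Adding the same
bounds with $u$ and $v$ exchanged, we arrive at
\begin{align}\label{eq:localized}
\sum_x\Exp{\sigma_x\sigma_g;\sigma_b}\le4h\sum_{x,y\in u+\Lambda_{3L}}
 \Exp{\sigma_x\sigma_y;\sigma_b}.
\end{align}

\step{Step 4: Summing over blocks.}
If $z\in u+\Lambda_L$, then $z+\Lambda_{4L}\supset u+\Lambda_{3L}$. By
\eqref{eq:half}, the right-hand side of \eqref{eq:localized} is then at most
$8h\Exp{\psi(M_z);\sigma_b}$. There are at least $4^{-d}|\Lambda_{4L}|$ such
$z$. We sum over them and let $\Lambda\uparrow\Zd$, using Fatou's lemma for
the sum over $x$.
\end{proof}

For later use, we note that the first form in \eqref{eq:twoforms}, with
\eqref{eq:onept} and \eqref{eq:GHS}, also implies
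\begin{align}\label{eq:crude}
\sum_{x\in\Zd}\Exp{\sigma_x;\sigma_b}_{J,h}\le2m\chi\le2h\chi^2.
\end{align}

\subsection{Proof of the lower bounds}\label{ss:lower}
For a function $f$ of finitely many spins, let $f_z$ be its translate by $z$.
Let $\|f\|=\sum_x\max_\sigma|f(\sigma^x)-f(\sigma)|$, where $\sigma^x$ is
$\sigma$ with the spin at $x$ flipped.

\begin{lmm}\label{lmm:criterion}
Let $h,\kappa>0$. Suppose that, for all admissible $J$ and all lattice bonds
$b$,
\begin{align}\label{eq:hyp}
\sum_z\Exp{f_z;\sigma_b}_{J,h}\ge\kappa\sum_x\Exp{\sigma_x;\sigma_b}_{J,h}.
\end{align}
If $\theta=\theta(\beta,h)>0$, then $\kappa(1-\tanh h)\le\|f\|$.
\end{lmm}

\begin{proof}
Let $I$ be the union of the infinite lattice clusters. For $s\in[0,1]$, let
$J(s)$ equal $s\beta$ on the lattice bonds meeting $I$ and $\beta$ on the
others. Define
\[
\Phi(f)=\Exp{f}_{\beta,h}-\mE\big[\Exp{f}_{J(0),h}\big].
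\]
In the Edwards--Sokal coupling, let $\sigma'$ be obtained from $\sigma$ by
replacing the spins on $I$ with independent spins of mean $\tanh h$. Then
$\mE[f(\sigma')]=\mE[\Exp{f}_{J(0),h}]$. Indeed, with
$I_k=\{x:\mathcal{C}(x)\not\subset\Lambda_k\}$ in place of $I$, this is the
Markov property. As $k\uparrow\infty$, we have $I_k\downarrow I$, the
corresponding couplings increase to $J(0)$, and the correlations converge by
Griffiths' inequalities. Since $\sigma'=\sigma$ off $I$ and $\sigma=+1$ on $I$,
\begin{align}\label{eq:Phi}
\Phi(f)\le\|f\|\,\theta,&&\Phi(\sigma_o)=(1-\tanh h)\,\theta.
\end{align}

Next we interpolate in $s$ and use translation invariance. With
$b_i=\{o,e_i\}$,
\begin{align*}
\Phi(f)&=\beta\int_0^1\mE\bigg[\sum_{b:\,b\cap I\ne\vno}
 \Exp{f;\sigma_b}_{J(s),h}\bigg]ds\\
&=\beta\sum_{i=1}^d\int_0^1\mE\bigg[\ind{b_i\cap I\ne\vno}\sum_z
 \Exp{f_z;\sigma_{b_i}}_{J(s),h}\bigg]ds.
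\end{align*}
The infinite-volume limit and the rearrangement are justified because, by the
FKG inequality \cite{l72} and \eqref{eq:GHS}, $|\Exp{f;\sigma_b}|$ is at most
an $f$-dependent multiple of $\sum_{x\in\operatorname{supp}f}\sum_{y\in b}G(x,y)$,
uniformly in the volume and in $J$. The same formula holds for $\sigma_o$, so
\eqref{eq:hyp} gives $\Phi(f)\ge\kappa\,\Phi(\sigma_o)$. Now use
\eqref{eq:Phi} and divide by $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $\theta(\beta,h)>0$, so that $h>0$. Since $\chi,L\ge1$, we may
assume $h\le1$.

First take $f=\sum_i\sigma_{b_i}$, for which $\|f\|\le4d$. By Griffiths'
inequality, the left-hand side of \eqref{eq:hyp} is at least
$\Exp{\sigma_b;\sigma_b}_{J,h}$. This variance is at least
$\cosh^{-2}(2d\bc+1)$, as we see by conditioning on all spins except one
endpoint of $b$. By \eqref{eq:crude}, we may take $\kappa=c/(h\chi^2)$, and
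Lemma~\ref{lmm:criterion} gives $h\ge c\chi^{-2}$.

Next take $f=\psi(M_o)$, for which $\|f\|\le6V|\Lambda_{4L}|$.
Proposition~\ref{prp:corr} and Lemma~\ref{lmm:criterion} give $hV\ge c$. By
\eqref{eq:GHS}, we have $(hV)^2\le a+a^2$ with $a=h^2\chi|\Lambda_{4L}|$.
Therefore $a\ge c$, which is the second bound.
\end{proof}

\subsection{A screening inequality}\label{ss:screen}
From now on, $d>4$ and $t$ is small. Let $R$ be the largest power of 2 with
$2R\le L$, so that $\chi\asymp R^2\asymp t^{-1}$. A \emph{cell} is a set
$Rz+\{0,\dots,R-1\}^d$ with $z\in\Zd$. Two cells are adjacent if their indices
$z$ are nearest neighbors. For a finite set $Y$, define its potential by
\begin{align}
U(Y)=\max_{a\in Y}\sum_{a'\in Y}G(a,a'),&&U(\vno)=0.
\end{align}
The ratio $|Y|/U(Y)$ plays the role of a capacity.

\begin{prp}\label{prp:screen}
There is a constant $c_0=c_0(d)>0$ such that, for all small $t$, all adjacent
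cells $B,B'$ and all nonempty $Y\subset B$,
\begin{align}
\sum_{x\in B'}\sum_{y\in\Zd}G^Y(x,y)\le\chi R^d-c_0\chi^2\frac{|Y|}{U(Y)}.
\end{align}
\end{prp}

\begin{proof}
The field is zero throughout this proof. Pointwise inequalities are derived in
finite volume and then passed to the limit. Let $b(a)=\{a,a+e_1\}$. For
$F\subset B$, let $J[F]$ vanish on the bonds $b(a)$, $a\in F$, and equal $\beta$
elsewhere. For $a\in B\setminus F$, put
\[
H(F)=\sum_{x\in B'}\sum_yG_{J[F]}(x,y),\qquad
\cE_F(a)=\sum_{x\in B'}\sum_y\Exp{\sigma_x\sigma_y;\sigma_{b(a)}}_{J[F],0}.
\]

\step{Step 1: The effect of a single bond.}
We claim that
\begin{align}\label{eq:first}
\cE_\vno(a)\ge c_1\chi^2\qquad[a\in B].
\end{align}
Let $u=a$ and $v=a+\ell e_1$, with $\ell\le R/2$ to be fixed. Let $B''$ be the
set of $x$ with $x-je_1\in B'$ for all $0\le j\le\ell$. Then
$|B''|\ge R^d/2$, and \eqref{eq:twopt} gives $\sum_{x\in B''}G(x,u)\ge c\chi$
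with $c$ independent of $\ell$. By \eqref{eq:T1} and \eqref{eq:Tlower},
\begin{align}\label{eq:apart}
\sum_{x\in B''}\sum_y\Exp{\sigma_x\sigma_y;\sigma_u\sigma_v}
 \ge\chi^2\Big(c-\sum_wG(u,w)\,G(w,v)\Big)\ge\chi^2\big(c-C\ell^{4-d}\big).
\end{align}
We fix $\ell=\ell(d)$ so that the last bracket is positive.

To return to a single bond, let $O$ be the FK event that the bonds
$b(a+je_1)$, $0\le j<\ell$, are all open. Its probability is at least
$(p/2)^\ell$, where $p=1-e^{-2\beta}$. Conditioning on $O$ ties together all
spins on the segment from $u$ to $v$. By Griffiths' inequality, this increases
correlations at least as much as imposing only $\sigma_u=\sigma_v$. Thus
\[
\phi_{\beta,0}(x\leftrightarrow y\,|\,O)\ge
 \frac{\Exp{\sigma_x\sigma_y(1+\sigma_u\sigma_v)}}{\Exp{1+\sigma_u\sigma_v}}
 \ge G(x,y)+\frac12\Exp{\sigma_x\sigma_y;\sigma_u\sigma_v}.
\]
The function $\sum_j\omega_{b(a+je_1)}-\mathbf{1}_O$ is increasing. Also,
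differentiating $\Exp{\sigma_x\sigma_y}$ with respect to $J_b$ in the two
representations shows that
$\operatorname{Cov}(\ind{x\leftrightarrow y},\omega_b)
=\frac p2\Exp{\sigma_x\sigma_y;\sigma_b}$. By the FKG inequality, we therefore
have
\[
\Exp{\sigma_x\sigma_y;\sigma_u\sigma_v}
 \le C\operatorname{Cov}\big(\ind{x\leftrightarrow y},\mathbf{1}_O\big)
 \le C\sum_{j=0}^{\ell-1}\Exp{\sigma_x\sigma_y;\sigma_{b(a+je_1)}}.
\]
By translation invariance and the choice of $B''$, each term on the right sums
over $x\in B''$ and $y\in\Zd$ to at most $\cE_\vno(a)$. So \eqref{eq:first}
follows from \eqref{eq:apart}.

\step{Step 2: The interaction between deleted bonds.}
Now let $\{u,v\}=b(a)$, and let $T'$ denote $T$ for the couplings $J[F]$. In
the first sum of \eqref{eq:T2} for $T'_{u,v}(x,y)$, keep only the sets $D$ that
avoid $F$. By \eqref{eq:mono}, Griffiths' inequality, \eqref{eq:delete} and
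\eqref{eq:onept},
\begin{align*}
T'_{u,v}(x,y)&\ge\sum_{D\not\ni v,\;D\cap F=\vno}\pi_{u,x}(D)
 \Big(G^D(v,y)-\sum_{w\in F}G(v,w)\,G(w,y)\Big)\\
&\ge T_{u,v}(x,y)-\sum_{w\in F}\Big(G(x,w)\,G(w,u)\,G(v,y)
 +G(x,u)\,G(v,w)\,G(w,y)\Big),
\end{align*}
where $\pi$ and $T$ refer to $J\equiv\beta$. We add the same bound with $u,v$
exchanged and sum over $x,y$. Since $G(a,w)\ge(\tanh\beta)\,G(a+e_1,w)$, we
obtain
\begin{align}\label{eq:second}
\cE_F(a)\ge\chi^2\Big(c_1-C_1\sum_{w\in F}G(a,w)\Big),
\end{align}
where we may assume $C_1\ge c_1$.

\step{Step 3: Random thinning.}
Deleting a bond $b$ of coupling $\beta$ multiplies the Gibbs weight by a
constant times $1-(\tanh\beta)\sigma_b$. This lowers $\Exp{\sigma_x\sigma_y}$ by
$(\tanh\beta)\Exp{\sigma_x\sigma_y;\sigma_b}/(1-(\tanh\beta)\Exp{\sigma_b})$.
Hence
\[
H(F)-H(F\cup\{a\})\ge(\tanh\beta)\,\cE_F(a).
\]
Let $F$ contain each site of $Y$ independently with probability
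$q=c_1/(2C_1U(Y))\le1$, and reveal the sites one at a time. When $a$ is
examined, the mean of $\sum_wG(a,w)$ over the previously selected sites $w$ is
at most $qU(Y)$. By \eqref{eq:second}, the mean of $H(\vno)-H(F)$ is therefore
at least $(\tanh\beta)\,q|Y|\,c_1\chi^2/2$. This completes the proof, because
$H(\vno)=\chi R^d$ and $G^Y\le G_{J[F]}$ for every $F\subset Y$.
\end{proof}

\subsection{The cluster of the ghost site}\label{ss:ghost}
To apply Proposition~\ref{prp:screen}, we need subsets of $\Gamma$ with small
potential. For a finite set $Q$, write $X(Q)=|\Gamma\cap Q|$.

\begin{lmm}\label{lmm:ghost}
For $h>0$ and $\lambda\ge-h$,
\begin{gather}
h\chi\,(1-h^2\chi^3)\le m\le h\chi,\label{eq:linear}\\
\phi(x,y\in\Gamma)\le m^2+m\sum_aG(x,a)\,G(a,y),\label{eq:tree}\\
\mE\big[e^{\lambda(X(Q)-m|Q|)}\big]\le
 \exp\Big(\frac{\lambda^2}2\sum_{x,y\in Q}G(x,y)\Big).\label{eq:gauss}
\end{gather}
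In particular, the variance of $X(Q)$ is at most $\chi|Q|$.
\end{lmm}

\begin{proof}
We argue in a finite volume $\Lambda$, with zero-field two-point function
$G_\Lambda$, and then take the limit. By \eqref{eq:Tlower} with $u=x=g$,
\[
\Exp{\sigma_g\sigma_y;\sigma_g\sigma_o}\ge G_\Lambda(o,y)
 -m^2\sum_aG(o,a)\,G(a,y)
\]
at every field in $[0,h]$. Summing over $y$ and integrating over the field
gives $m\ge h\chi-hm^2\chi^2$. With \eqref{eq:GHS}, this proves
\eqref{eq:linear}.

Given $\Gamma$, the configuration on $\Lambda\setminus\Gamma$ is the zero-field
FK model. Hence
\[
\phi(x,y\in\Gamma)=\Exp{\sigma_x\sigma_y}
 -\mE\big[\ind{x,y\notin\Gamma}\,G_\Lambda^\Gamma(x,y)\big].
\]
The first term is at most $m^2+G_\Lambda(x,y)$ by \eqref{eq:GHS}. Applying
\eqref{eq:delete} to the second term proves \eqref{eq:tree}.

Finally, $X(Q)$ is the conditional mean of $\sum_{x\in Q}\sigma_x$ given
$\omega$. By Jensen's inequality, it suffices to prove \eqref{eq:gauss} for
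this sum. The second derivative of its log-Laplace transform at $\lambda$ is
its variance in the nonnegative field $h+\lambda\mathbf{1}_Q$, and
\eqref{eq:GHS} bounds this by $\sum_{x,y\in Q}G(x,y)$.
\end{proof}

We now choose the field. For a large constant $K$, let
\begin{align}\label{eq:field}
h=K\times\begin{cases}t^{7/4}&[d=5],\\ t^2\log(1/t)&[d=6],\\ t^2&[d>6],
\end{cases}&& n=mR^d.
\end{align}
For fixed $K$, we have $h^2\chi^3\to0$ as $t\downarrow0$. Hence $m/(h\chi)\to1$
by \eqref{eq:linear}, and $n\to\infty$. Put $\tau=\log R$ if $d=6$ and $\tau=1$
if $d>6$. For $t$ small, depending on $K$, we get
\begin{align}\label{eq:large}
\frac{m^2R^d}\chi\ge cK^2\quad[d\ge5],&&m\chi\ge cK\tau\quad[d\ge6],
\end{align}
with $c$ independent of $K$.

We call a set $Y$ \emph{light} if $U(Y)\le c_0m\chi/10$. Given $\rho>0$, we
call a set \emph{regular} if each of its subsets with at most $2\rho n$ sites
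is light. For a cell $B$, let $N(B)$ be the largest cardinality of a regular
subset of $\Gamma\cap B$.

\begin{lmm}\label{lmm:regular}
There are $\rho\in(0,1/20)$ and $K_0<\infty$, depending only on $d$, such that
$\mE[N(B)]\ge(1-\rho)n$ whenever $K\ge K_0$ and $t$ is sufficiently small.
\end{lmm}

\begin{proof}
Since $\mE[X(B)]=n$, it suffices to make $\Gamma\cap B$ regular by discarding
at most $\rho n$ sites on average. Below, $r$ and $r_0$ are powers of 2 in
$[1,R]$, and $Q_r$ ranges over the dyadic subcubes of $B$ with side $r$. By
\eqref{eq:twopt}, for $a\in Y\subset B$,
\begin{align}\label{eq:dyadic}
\sum_{a'\in Y:\,|a'-a|\ge r_0}G(a,a')\le
 C\sum_{r\ge r_0}r^{2-d}\max_{Q_r}|Y\cap Q_r|.
\end{align}
When $r_0=1$, the term $a'=a$ can be included on the left.

\step{Case (i): $d=5$.}
Let $s_r=2n(r/R)^{13/4}\ge2mr^5$. For every $r$, discard all sites in the cubes
with $X(Q_r)>s_r$. In such a cube, $s_r<X(Q_r)\le2(X(Q_r)-mr^5)$. By
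\eqref{eq:gauss} and $\sum_{x,y\in Q_r}G(x,y)\le Cr^7$, we have
$\mE[(X(Q_r)-mr^5)_+^8]\le Cr^{28}$. So the mean number of discarded sites is
at most
\[
C\sum_r\Big(\frac Rr\Big)^5\frac{r^{28}}{s_r^7}
 \le C\,\frac{R^{28}}{n^7}\sum_r\Big(\frac rR\Big)^{1/4}\le\frac{Cn}{K^8},
\]
where we used $n\ge cKR^{7/2}$, a consequence of \eqref{eq:large}. If $Y$
consists of at most $2\rho n$ remaining sites, then
\[
|Y\cap Q_r|\le s_r^{25/26}(2\rho n)^{1/26}=2n\rho^{1/26}(r/R)^{25/8}.
\]
Since $25/8>3$, \eqref{eq:dyadic} gives
$U(Y)\le C\rho^{1/26}nR^{-3}\le C\rho^{1/26}m\chi$. We first choose $\rho$ so
small that $Y$ is light, and then choose $K_0$ with $CK_0^{-8}\le\rho$.

\step{Case (ii): $d\ge6$.}
Let $r_0=\vep R$, where $\vep$ is a negative power of 2. First discard all
sites in the cubes with $X(Q_{r_0})>2mr_0^d$. In such a cube,
$X(Q_{r_0})\le2(X(Q_{r_0})-mr_0^d)^2/(mr_0^d)$. By the variance bound and
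\eqref{eq:large}, the mean number of these sites is at most
\[
\vep^{-d}\,\frac{2\chi}m\le\frac{Cn}{\vep^dK^2}.
\]
Discard also every $a\in\Gamma\cap B$ for which
$\sum_{a'\in\Gamma:\,|a'-a|<r_0}G(a,a')>c_0m\chi/20$. By Markov's inequality,
\eqref{eq:tree}, \eqref{eq:twopt} and \eqref{eq:large}, the mean number of
these sites is at most
\[
\frac{CR^d}{m\chi}\sum_{|x|<r_0}G(o,x)\Big(m^2+m(|x|\vee1)^{4-d}\Big)
 \le Cn\,\frac{m\vep^2R^2+\tau}{m\chi}\le Cn\Big(\vep^2+\frac1K\Big).
\]
If $Y$ consists of at most $2\rho n$ remaining sites and $r\ge r_0$, then
\[
|Y\cap Q_r|\le2n\min\big\{(r/R)^d,\rho\big\}\le2n\rho^{1/d}(r/R)^{d-1}.
\]
So \eqref{eq:dyadic} gives $U(Y)\le c_0m\chi/20+C\rho^{1/d}m\chi$, with $C$
independent of $\vep$. We choose $\rho$ so that $Y$ is light, and then $\vep$
and $K_0$, in this order, so that the total mean loss is at most $\rho n$.
\end{proof}

\subsection{Proof of the main theorem}\label{ss:main}
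\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds follow from Theorem~\ref{thm:lower} and \eqref{eq:exponents}.
For the upper bounds, we show that $\theta(\beta,h)>0$ at the field
\eqref{eq:field}, if $K=K(d)$ is large and $t$ is small. Fix $\rho$ as in
Lemma~\ref{lmm:regular}. We may assume $\rho n\ge1$ and $h\chi\le(1+\rho)m$.
We use only the cells whose indices lie in the plane $\Z^2\times\{0\}^{d-2}$,
and we let $B_o$ be the cell containing $o$. A \emph{circuit} is a
self-avoiding circuit of such cells that surrounds $B_o$, with diagonal steps
allowed. There are at most $k8^k$ circuits with $k$ cells.

\step{Step 1: A Peierls estimate.}
For a circuit $\gamma$, let $N_\gamma=\sum_{B\in\gamma}N(B)$ and
$X_\gamma=\sum_{B\in\gamma}X(B)$. A subset of a regular set is regular, so
adding one site to $\Gamma\cap B$ increases $N(B)$ by 0 or 1. Thus both
$N_\gamma$ and $X_\gamma-N_\gamma$ are increasing in $\omega$. For
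$0\le\lambda\le h$, the FKG and Jensen inequalities give
\begin{align}\label{eq:assoc}
\mE\big[e^{-\lambda X_\gamma}\big]\ge\mE\big[e^{-\lambda N_\gamma}\big]\,
 e^{-\lambda\mE[X_\gamma-N_\gamma]}.
\end{align}
With \eqref{eq:gauss}, this implies
$\mE[e^{-\lambda(N_\gamma-\mE[N_\gamma])}]\le e^{\lambda^2\chi R^d|\gamma|/2}$.
We take $\lambda=2\rho m/\chi\le h$. By Lemma~\ref{lmm:regular} and
\eqref{eq:large},
\[
\phi\big(N_\gamma\le(1-3\rho)n|\gamma|\big)
 \le\exp\Big(-2\rho^2\,\frac{m^2R^d}\chi\,|\gamma|\Big)
 \le e^{-c\rho^2K^2|\gamma|}.
\]
Let $\cD$ be the event that $N_\gamma\le(1-3\rho)n|\gamma|$ for some circuit
$\gamma$, and fix $K\ge K_0$ so large that $\phi(\cD)\le\rho$. Let $\Omega$ be
the event that all lattice bonds inside $B_o$ are open. It has positive
probability. Since $\Omega$ is increasing and $\cD$ is decreasing,
\begin{align}\label{eq:peierls}
\phi(\cD\,|\,\Omega)\le\rho.
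\end{align}

\step{Step 2: The frontier of a finite cluster.}
Fix a finite set $A\supset B_o$ such that
$\Omega_A=\Omega\cap\{\mathcal{C}(o)=A\}$ has positive probability. Call a cell
$B$ \emph{full} if $A\cap B$ contains a light set with at least $\rho n$ sites.
Since $\lceil\rho n\rceil\le2\rho n$, every regular set with at least $\rho n$
sites contains such a light set. By Lemma~\ref{lmm:regular}, $B_o$ has a
regular subset of this size, so $B_o$ is full. Only finitely many cells are
full. The outer boundary of the connected component of $B_o$ among the full
cells therefore contains a circuit $\gamma$, determined by $A$, whose cells
are not full but are each adjacent to a full cell.

Let $B'\in\gamma$. Because $B'$ is not full, a regular subset of $B'$ has
fewer than $\rho n$ sites in $A$. Hence
\begin{align}\label{eq:notfull}
N(B')\le\rho n+X(B'\setminus A).
\end{align}
On the other hand, there is a light set $Y\subset A$ with $|Y|\ge\rho n$ in a
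cell adjacent to $B'$. By the Markov property, \eqref{eq:GHS}, the bound
$G^A\le G^Y$ and Proposition~\ref{prp:screen},
\begin{align}\label{eq:deficit}
\mE\big[X(B'\setminus A)\,\big|\,\Omega_A\big]
 &\le h\sum_{x\in B'}\sum_yG^Y(x,y)
 \le h\Big(\chi R^d-c_0\chi^2\,\frac{\rho n}{c_0m\chi/10}\Big)\nonumber\\
&=(1-10\rho)\,h\chi R^d\le(1-9\rho)\,n.
\end{align}

\step{Step 3: Conclusion.}
By \eqref{eq:notfull} and \eqref{eq:deficit}, we have
$\mE[N_\gamma\,|\,\Omega_A]\le(1-8\rho)n|\gamma|$. Markov's inequality then
gives
\[
\phi(\cD\,|\,\Omega_A)\ge1-\frac{1-8\rho}{1-3\rho}\ge5\rho.
\]
Summing over all finite $A$ and comparing with \eqref{eq:peierls}, we find
\[
5\rho\,\phi\big(|\mathcal{C}(o)|<\infty\,\big|\,\Omega\big)
 \le\phi(\cD\,|\,\Omega)\le\rho.
\]
Therefore $\theta(\beta,h)\ge\frac45\phi(\Omega)>0$, and $\hc(\beta)$ is at
most the field in \eqref{eq:field}.
\end{proof}

\end{document}
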